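\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\n}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\1}{\mathbf 1}

\begin{document}
\title[Hermite expansions]{Sharp noncommutative Bochner--Riesz summability of Hermite expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove maximal inequalities and almost uniform convergence theorems for Bochner--Riesz means of the Hermite operator acting on operator-valued $L_p$ functions on $\R^d$. The summability index is optimal, apart from the endpoint, for all $2\le p<\infty$ when $d=1,2$, and for $2(d+1)/(d-1)\le p<\infty$ when $d\ge3$. For $d\geq2$ the results are new already for scalar functions and without the supremum. In particular, the lower bound of Lee and Ryu is the critical index for mean convergence of Hermite expansions in the plane.
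\end{abstract}
\maketitle

\section{Introduction}

Semi-commutative harmonic analysis studies classical operators acting on functions with values in a noncommutative $L_p$-space. Its basic maximal theorem is due to Mei \cite{M}. Bochner--Riesz means of the Laplacian were brought into the subject by Chen, Xu and Yin \cite{CXY}. Lai \cite{Lai} found the sharp index in two dimensions, and Lai and Liu \cite{LL} recently proved the corresponding square function estimates. These works concern translation invariant operators. The study of the Hermite operator in this setting was begun by Xu \cite{Xu}, and our aim is to find the right summability index in his theorems.

Let $H=-\Delta+|x|^2$ on $\R^d$, and let $P_k$ be the projection onto the eigenspace with eigenvalue $2k+d$. The Bochner--Riesz means are
$$S_R^\alpha f=\sum_{k\ge0}\Big(1-\frac{2k+d}{R}\Big)_+^\alpha P_kf .$$
Throughout the paper $s=|1/2-1/p|$.

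We recall the scalar theory first. For $d=1$, the results of Askey and Wainger \cite{AW} and Thangavelu \cite{T1} give mean convergence when $\alpha>\max\{0,2s/3-1/6\}$. For $d\ge2$, Thangavelu \cite{T1} treated $\alpha>(d-1)/2$. Karadzhov \cite{Kar} reached the classical index $ds-1/2$ for $\max(p,p')\ge2d/(d-2)$. Chen, Lee, Sikora and Yan \cite{CLSY} proved the maximal inequality with this index for $p\ge2d/(d-2)$. In the plane this range contains no $1<p<\infty$. Sharp estimates in larger ranges were known for spatially truncated operators \cite{T2,LR}.

In the other direction, uniform boundedness of $S_R^\alpha$ on $L_p(\R^d)$ implies
\begin{equation}\label{nec}
\alpha\ge\alpha^*_d(p):=\max\Big\{0,\ ds-\frac12,\ \frac{(d+1)s}3-\frac16\Big\}.
\end{equation}
The second term comes from transplantation \cite{KST}. The third is due to Thangavelu \cite{T1} for $d=1$ and to Lee and Ryu \cite{LR} for $d\ge2$. It shows that the classical index is not always the correct one, and Lee and Ryu asked whether boundedness holds down to their lower bound.

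Now let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and let $\n=L_\infty(\R^d)\overline\otimes\M$, with trace $\varphi=\int\otimes\tau$. Xu \cite{Xu} proved the maximal inequality in $L_p(\n)$ and bilateral almost uniform convergence in two cases: for $d=1$, $1<p<\infty$, $\alpha>s/3$, and for $d\ge2$, $2<p<\infty$, $\alpha>(d-1)/2$. We replace these conditions on $\alpha$ by $\alpha>\alpha_d(p)$, where
\begin{equation}\label{index}
\alpha_d(p)=\begin{cases}\max\{0,\ 2s/3-1/6\},&d=1,\\
\max\{0,\ s-1/6,\ 2s-1/2\},&d=2,\\
\max\{(d-1)s/2,\ ds-1/2\},&d\ge3.\end{cases}
\end{equation}

In Section 3 we prove mean convergence for $1<p<\infty$, and the maximal inequality and pointwise convergence for $2\le p<\infty$ (Theorem \ref{main}). For $p>2$ the convergence is almost uniform, not only bilaterally so. We have $\alpha_d(p)=\alpha_d^*(p)$ if $d\le2$ or $\max(p,p')\ge2(d+1)/(d-1)$, so the theorem is sharp there. With $\M=\mathbb C$ it answers the question of Lee and Ryu in the plane, and it extends the results of \cite{Kar,CLSY} to the whole Stein--Tomas range in higher dimensions.

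Scalar almost everywhere convergence holds with a smaller index \cite{CDHLY}, but Proposition \ref{sharp} shows that this gain has no analogue for general $\M$. We do not treat the endpoint $\alpha=\alpha_d(p)$ or maximal inequalities for $p<2$. For $d\ge3$ a gap between \eqref{nec} and \eqref{index} remains when $0<s<1/(d+1)$.

In Section 4 we prove the multiplier theorem behind these results. As in Koch and Tataru \cite{KT} and Jeong, Lee and Ryu \cite{JLR}, we split space according to the distance from the turning sphere $|x|^2=\lambda$. We then separate short and long times. Long times enter only through an estimate for the mass of a function in cubes of phase space (Lemma \ref{cell}), which follows by interpolation between $L_2$ and $L_\infty$. A similar interpolation appears in Euclidean work such as \cite{Lee}. Short times are handled by a Stein--Tomas estimate, in the spirit of Fefferman and Stein \cite{Fef}.

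In Section 5 we prove the additional short-time estimate needed in the plane. It is an operator-valued relative of the microlocal Kakeya--Nikodym inequality of Blair and Sogge \cite{BS}, and one step adapts C\'ordoba's tube argument \cite{Cor}. Kernel computations are collected in the Appendix.

\textbf{Notation:} $X\lesssim Y$ means $X\le CY$, and $X\approx Y$ means $X\lesssim Y\lesssim X$. Constants may depend on $d,p,\alpha,\varepsilon$ and on fixed cutoff functions, but never on $\M$. The exponent $M$ may be taken arbitrarily large. We fix a real $\beta\in C_c^\infty(1/4,1)$ with $\sum_{i\in\mathbb Z}\beta(2^it)=1$ for $t>0$.

\section{Preliminaries}

\subsection{Noncommutative $L_p$-spaces}
We write $|x|^2=x^*x$, and $\mathcal S_\M$ for the elements of $\M$ whose support has finite trace. A scalar kernel $U$ with $\sup_x\int|U(x,y)|dy\le a$ and $\sup_y\int|U(x,y)|dx\le b$ acts on $L_p(\n)$ with norm at most $a^{1/p'}b^{1/p}$ (Schur's test). For scalar $\phi$ and operator-valued $G$ we have \cite[(1.13)]{M}
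\begin{equation}\label{CS}
\Big|\int\phi\, G\Big|^2\le\int|\phi|^2\int|G|^2 .
\end{equation}
If $y_j\ge0$ and $r\ge1$, operator monotonicity shows that $y=(\sum_jy_j^r)^{1/r}$ satisfies
\begin{equation}\label{maj}
y_j\le y\ \text{ for all }j,\qquad \|y\|_r^r=\sum_j\|y_j\|_r^r .
\end{equation}

\subsection{Noncommutative Hilbert valued $L_p$-spaces}
For $2\le p\le\infty$ and a function $G$ on a measure space with values in $L_p(\M)$, put
$$\|G\|_{p,rc}=\max\Big\{\Big\|\int G^*G\Big\|_{p/2}^{1/2},\ \Big\|\int GG^*\Big\|_{p/2}^{1/2}\Big\}.$$
This is a norm. If $U$ is a bounded operator between scalar $L_2$-spaces, then $\int|UG|^2\le\|U\|^2\int|G|^2$, and so $\|UG\|_{p,rc}\le\|U\|\,\|G\|_{p,rc}$. The $\ell_p$-sums of the column spaces form a complex interpolation scale, being compatibly complemented in noncommutative $L_p$-spaces. The same holds for rows (see \cite[Chapter 2]{JMX}).

The next lemma is a tracial form of Pisier's $TT^*$ principle for the operator Hilbert space \cite{Pis}. See \cite{HLW} for related restriction theorems.

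\begin{lem}\label{TT}
Let $2<p<\infty$. Let $T$ be bounded on $L_2(\R^d)$, and suppose $TT^*=\sum_iU_i$ in norm, where the $U_i$ have bounded kernels. Put $[U]=\|U\|_{2\to2}^{1-2s}\sup_{x,y}|U(x,y)|^{2s}$. Then for $F\in L_2(\R^d)\otimes\mathcal S_\M$,
$$\|TF\|_p\le\Big(\sum_i[U_i]\Big)^{1/2}\|F\|_{p,rc}.$$
\end{lem}

\begin{proof}
Let $g=u|g|$ be a simple $\mathcal S_\M$-valued function with $\|g\|_{p'}=1$. After cutting by a projection of finite trace we may assume $\tau(1)<\infty$. Put $\gamma=|g|^{p'/2}$, $a_0=\int u\gamma^2u^*$ and $b_0=\int\gamma^2$, so that $\tau(a_0)=\tau(b_0)=1$. For $\delta>0$ let $a=a_0+\delta$ and $b=b_0+\delta$. For $0\le\operatorname{Re}z\le1$ and $U=U_i$ define
$$g_z=a^{-z/4}u\gamma^{1+z}b^{-z/4},\qquad I(z)=\iint U(x,y)\,\tau\big(g_{\bar z}(x)^*g_z(y)\big)\,dxdy .$$
The function $I$ is bounded and analytic. If $\operatorname{Re}z=0$, then $\|g_z\|_2=1$ and $|I(z)|\le\|U\|_{2\to2}$. If $\operatorname{Re}z=1$, the trace in $I(z)$ has modulus at most
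$$\|\gamma(x)u(x)^*a^{-z/2}u(y)\gamma(y)\|_2\ \|\gamma(y)b^{-z/2}\gamma(x)\|_2 .$$
The squares of these two factors have integrals $\tau(a_0^2a^{-1})\le1$ and $\tau(b_0^2b^{-1})\le1$. Hence $|I(z)|\le\sup|U(x,y)|$.

The three lines lemma at $\theta=2s$ now gives $\|T^*g_\theta\|_2^2\le\sum_i[U_i]$. Since $g=a^{\theta/4}g_\theta b^{\theta/4}$, we have $|\langle TF,g\rangle|\le\|a^{\theta/4}Fb^{\theta/4}\|_2\|T^*g_\theta\|_2$. By the Cauchy--Schwarz and H\"older inequalities,
$$\|a^{\theta/4}Fb^{\theta/4}\|_2^2\le\|a^{\theta/2}F\|_2\|Fb^{\theta/2}\|_2\le(\tau(a)\tau(b))^{\theta/2}\|F\|_{p,rc}^2 .$$
Let $\delta\to0$ and take the supremum over $g$.
\end{proof}

\subsection{Maximal inequalities and almost uniform convergence}
We write $\|\sup_R^+x_R\|_p$ for the norm of $L_p(\n;\ell_\infty)$. For selfadjoint $x_R$ it is the infimum of $\|a\|_p$ over all $a$ with $-a\le x_R\le a$ for every $R$ \cite[Remark 4.1]{CXY}.

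We say that $x_R\to x$ almost uniformly (a.u.) if for each $\varepsilon>0$ there is a projection $e$ with $\varphi(1-e)<\varepsilon$ and $\|(x_R-x)e\|_\infty\to0$. Bilateral almost uniform (b.a.u.) convergence is defined in the same way with $e(x_R-x)e$.

\begin{lem}[{\cite{M}, \cite[Theorem 4.3]{CXY}}]\label{HL}
Let $\varrho_\Lambda(x)=\Lambda^{d/2}(1+\Lambda^{1/2}|x|)^{-d-1}$. If $1<r<\infty$ and $0\le g\in L_r(\n)$, there is an $a$ with $\|a\|_r\lesssim\|g\|_r$ and $\varrho_\Lambda*g\le a$ for all $\Lambda>0$.
\end{lem}

\section{Bochner--Riesz means for the Hermite operator}

Our main result is the following.

\begin{thm}\label{main}
Let $d\ge1$, $1<p<\infty$, $\alpha>\alpha_d(p)$ and $f\in L_p(\n)$.
\begin{enumerate}
\item[(i)] $\sup_R\|S_R^\alpha f\|_p\lesssim\|f\|_p$, and $\|S_R^\alpha f-f\|_p\to0$ as $R\to\infty$.
\item[(ii)] If $p\ge2$, then $\|\sup_{R>0}^+S_R^\alpha f\|_p\lesssim\|f\|_p$. If $p>2$, there is moreover an $a\ge0$ with $\|a\|_p\lesssim\|f\|_p$ and $|S_R^\alpha f|^2\le a^2$ for all $R>0$.
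\item[(iii)] As $R\to\infty$, $S_R^\alpha f\to f$ b.a.u.\ if $p=2$, and a.u.\ if $p>2$.
\end{enumerate}
\end{thm}

\subsection{Mean and pointwise convergence}
The proof uses two multiplier estimates. The first is standard and is recalled in the Appendix. The second occupies Sections 4 and 5.

\begin{lem}\label{crude}
There is an $M_0=M_0(d)$ such that, for $\Lambda\ge1$ and smooth $m$ supported in $[-8,8]$,
$$|m(H/\Lambda)(x,y)|\lesssim\|m\|_{C^{M_0}}\,\varrho_\Lambda(x-y).$$
\end{lem}

\begin{thm}\label{window}
Let $2\le p<\infty$ and $\varepsilon>0$, and let $\psi$ be a real smooth function supported in $[-1,1]$. Let $1\le w\le\Lambda$ and $N=\Lambda/w$, and let $(\lambda_j)$ be $w$-separated points of $[\Lambda/2,2\Lambda]$. Then
\begin{equation}\label{win}
\Big(\sum_j\Big\|\psi\Big(\frac{H-\lambda_j}{w}\Big)f\Big\|_p^p\Big)^{1/p}\lesssim N^{\alpha_d(p)+\varepsilon}\|f\|_p ,
\end{equation}
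uniformly in $\Lambda$, $w$ and $(\lambda_j)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
(ii) Since $S_R^\alpha=0$ for $R<1$, let $R\in[\Lambda,2\Lambda)$ with $\Lambda\ge1$ dyadic. With $\psi(\sigma)=|\sigma|^\alpha\beta(-\sigma)$ we have $(R-\sigma)_+^\alpha=\sum_{w\in2^{\mathbb Z}}w^\alpha\psi((\sigma-R)/w)$. Separating $w\ge\Lambda$, $1\le w<\Lambda$ and $w<1$ gives
\begin{equation}\label{dec}
S_R^\alpha f=m_R\Big(\frac H\Lambda\Big)f+\sum_{1\le w<\Lambda}\Big(\frac wR\Big)^\alpha\psi\Big(\frac{H-R}w\Big)f+c_RR^{-\alpha}P_{k(R)}f .
\end{equation}
Here the $m_R$ are real, supported in $[-8,8]$ and bounded in $C^\infty$. Also $0\le c_R\le1$, and $c_R=0$ unless $2k(R)+d\in[\Lambda/2,2\Lambda]$.

Choose $\phi\in C_c^\infty(1/4,4)$ equal to $1$ on $[1/2,2]$. In the middle sum we may replace $f$ by $f_\Lambda=\phi(H/\Lambda)f$. Interpolating between orthogonality in $L_2$ and Lemma \ref{crude} in $L_\infty$ gives $\sum_\Lambda\|f_\Lambda\|_p^p\lesssim\|f\|_p^p$.

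Fix a dyadic $N\ge2$. For $\Lambda\ge N$ put $w=\Lambda/N$ and $\lambda_j=\Lambda+jw$, $0\le j<N$. If $R\in[\lambda_j,\lambda_j+w)$, the fundamental theorem of calculus and \eqref{CS} show that $|\psi((H-R)/w)f|^2$ is at most
$$y_{\Lambda,j}=2\Big|\psi\Big(\frac{H-\lambda_j}w\Big)f_\Lambda\Big|^2+2\int_0^1\Big|\psi'\Big(\frac{H-\lambda_j-vw}w\Big)f_\Lambda\Big|^2dv .$$
By \eqref{maj} and Theorem \ref{window}, all the $y_{\Lambda,j}$ have a common majorant $b_N$ with
$$\|b_N\|_{p/2}\lesssim N^{2\alpha_d(p)+2\varepsilon}\|f\|_p^2 .$$
Theorem \ref{window} with $w=1$, applied to a bump function equal to $1$ at the origin, gives in the same way a majorant $b'_N$ of all $|P_kf|^2$ with $2k+d\in[N/2,2N]$, for each dyadic $N\geq1$. It satisfies the same bound. Put $b_1=0$. By \eqref{dec} and \eqref{CS},
$$|S_R^\alpha f-m_R(H/\Lambda)f|^2\lesssim b:=\sum_NN^{\varepsilon-2\alpha}(b_N+b_N'),$$
and $\|b\|_{p/2}\lesssim\|f\|_p^2$ if $\varepsilon$ is small.

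For $p>2$, Lemma \ref{crude} and \eqref{CS} give $|m_R(H/\Lambda)f|^2\lesssim\varrho_\Lambda*|f|^2$. Lemma \ref{HL} with $r=p/2$ then proves the second assertion. For the first we may assume $f\ge0$. All kernels are real, so $\pm S_R^\alpha f\lesssim b^{1/2}+\varrho_\Lambda*f$, and Lemma \ref{HL} with $r=p$ applies.

(i) Uniform boundedness follows from (ii) and duality. Finite sums of Hermite functions with coefficients in $\mathcal S_\M$ are dense in $L_p(\n)$. For such sums $S_R^\alpha f\to f$ in $L_p$ and in $L_\infty$.

(iii) Let $p>2$, and choose such finite sums $f_i$ with $\|f-f_i\|_p\le4^{-i}$. By (ii) there are $a_i\geq0$ with $\|a_i\|_p\lesssim4^{-i}$ and $|(S_R^\alpha-I)(f-f_i)|^2\le a_i^2$ for all $R$. The projection $e=\bigwedge_{i\ge i_0}\1_{[0,2^{-i}]}(a_i)$ has $\varphi(1-e)\lesssim2^{-i_0p}$. Moreover $\limsup_R\|(S_R^\alpha f-f)e\|_\infty\le2^{-i}$ for every $i\ge i_0$. For $p=2$, take $f$ and $f_i$ selfadjoint and use $\pm(S_R^\alpha-I)(f-f_i)\le a_i$ instead.
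\end{proof}

\subsection{Sharpness}

\begin{prop}\label{sharp}
Suppose that $d\le2$ or $s\ge1/(d+1)$, and let $0\le\alpha<\alpha_d(p)$. Then (i) and (ii) of Theorem \ref{main} fail for $\M=\mathbb C$. If $p>2$, then (iii) fails for $\M=L_\infty(\R)$.
\end{prop}

\begin{proof}
Here $\alpha_d(p)=\alpha_d^*(p)$, so the first claim is \eqref{nec}. Let $p>2$. The scalar operators $S_R^\alpha$ are not uniformly of weak type $(p,p)$. Otherwise interpolation with $L_2$ would contradict \eqref{nec} at exponents slightly below $p$. So there are $R_i\to\infty$ and $f_i\neq0$ with $|\{|S_{R_i}^\alpha f_i|>2\}|\ge4^i\|f_i\|_p^p$.

Take disjoint intervals $I_i$ of length $2^{-i}\|f_i\|_p^{-p}$, and put $f=\sum_{i\ge1}f_i\otimes\1_{I_i}$. Then $\|f\|_p=1$, while $|S_{R_i}^\alpha f-f|>1$ on a set of measure at least $2^i-1$. Thus $S_R^\alpha f$ does not converge to $f$ even in measure.
\end{proof}

\section{A multiplier theorem for spectral windows}

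In this section we prove Theorem \ref{window}, except for one estimate in the plane that is left to Section 5. We take $f\in C_c^\infty(\R^d)\otimes\mathcal S_\M$, fix a small $\varepsilon>0$, and put $K=N^\varepsilon$. By Lemma \ref{crude} we may assume that $N$ is large. The exponent $C$ in $K^C$ or $N^C$ depends only on $d$ and $p$.

\subsection{Decomposition into shells}
Let $E_0=K^5\max(w,\Lambda^{1/3})\le\Lambda$, and let $E$ run over the numbers $2^iE_0\le4\Lambda$, $i\ge0$. There are $O(\log N)$ of them. For each $j$, $\R^d$ is the union of the set $\{\lambda_j-|x|^2\le E_0\}$ and the shells $\{E/2<\lambda_j-|x|^2\le E\}$, $E>E_0$. Fix $E$ and put
$$\eta=K^{-1}\min\{w^{-1},(E/\Lambda)^{1/2}\},\qquad n=\eta E,\qquad L=(\eta w)^{-1}.$$
Then
\begin{equation}\label{par}
\begin{gathered}
\eta\le L^{-1}\le K^{-1},\qquad K^4\le n\le4\eta\Lambda\le4N,\qquad \eta^3\Lambda\le K^{-2}n,\\
nL=E/w\le4N,\qquad L\lesssim K(\Lambda/E)^{1/2},\qquad n\le K^7\ \text{ if }E=E_0 .
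\end{gathered}
\end{equation}
The dilation $x\mapsto\eta^{1/2}x$, which does not affect \eqref{win}, transforms $\eta(H-\lambda_j)$ into
$$\HH=-\Delta+W,\qquad W(x)=\eta^2|x|^2-\eta\lambda_j .$$
We work in the new variables from now on, and we drop the index $j$ when it is fixed. The function to be estimated is $u=u_j=\psi(L\HH)f$. The shell becomes
$$A=A_j=\{-n\le W<-n/2\}\ \text{ if }E>E_0,\qquad A=\{W\ge-n\}\ \text{ if }E=E_0 .$$
Put $\nu=(n+|W|)^{1/2}$. Since $|\nabla W|^2=4\eta^2(W+\eta\lambda_j)$, \eqref{par} gives
\begin{equation}\label{slow}
|\nabla W|\lesssim K^{-1}\nu,\qquad|\nabla\nu|\lesssim K^{-1}.
\end{equation}

\begin{prop}\label{shell}
We have $\big(\sum_j\|\1_{A_j}u_j\|_p^p\big)^{1/p}\lesssim K^C\,\Gamma\,\|f\|_p$ in each of the following cases:
\begin{enumerate}
\item[(i)] $2\le p<\infty$, $s\le1/(d+1)$ and $\Gamma=n^{(d-1)s/2}L^{(d+1)s-1/2}$;
\item[(ii)] $d=2$, $p=4$, $E>E_0$ and $\Gamma=L^{1/4}$.
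\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{window}]
The function $\alpha_d$ is piecewise linear in $1/p$. By interpolation it suffices to treat $p=2$, $p=\infty$ and the corners. The case $p=2$ is orthogonality.

For $p=\infty$ we work in the original variables. Let $a>\alpha_d(\infty)$. Thangavelu \cite{T1} proved that $\sup_{R,x}\int|S_R^a(x,y)|dy<\infty$; see also \cite[Lemmas 3.1 and 3.2]{Xu}. Write
$$\psi((\sigma-\lambda_j)/w)=\int(R-\sigma)_+^aF(R)\,dR,$$
where $F$ is a constant multiple of the Weyl derivative of order $a+1$ of the left side. Then $F(R)=0$ for $R>3\Lambda$, and $\|F\|_1\lesssim w^{-a}$ by scaling. So the multiplier has norm $O(N^a)$ on $L_\infty(\n)$.

There remain three corners.
\begin{itemize}
\item If $d=1$ and $p=4$, then $\Gamma=1$ in (i).
\item If $d\ge2$ and $s=1/(d+1)$, then (i) and \eqref{par} give
$$\Gamma=(E/w)^{(d-1)s/2}L^s\lesssim KN^{(d-1)s/2},$$
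because $L^s\lesssim K(\Lambda/E)^{(d-1)s/2}$.
\item Let $d=2$ and $p=3$. If $E=E_0$, then (i) gives $\Gamma=n^{1/12}\le K$. If $E>E_0$, interpolate between (i) at $p=2$ and (ii). The resulting factor is $(L^{-1/2})^{1/3}(L^{1/4})^{2/3}=1$.
\end{itemize}
Summing over $E$ and renaming $\varepsilon$ gives \eqref{win}.
\end{proof}

\subsection{Wave packets}
For $z=(x,\xi)\in\R^{2d}$ put
$$\gamma_z(y)=\pi^{-d/4}e^{i\xi\cdot y-|y-x|^2/2},\qquad Vf(z)=\int f\,\overline{\gamma_z}.$$
With the measure $dz=(2\pi)^{-d}dxd\xi$, $V$ is an isometry on $L_2$. The energy $h(z)=|\xi|^2+W(x)$ is preserved by the linear flow $z(t)=(x(t),\xi(t))$,
$$x(t)=x\cos2\eta t+\eta^{-1}\xi\sin2\eta t,\qquad\xi(t)=\xi\cos2\eta t-\eta x\sin2\eta t .$$
By \eqref{slow}, for $|t|\le2$,
\begin{equation}\label{move}
|x(t)-x|\lesssim|\xi|+K^{-1}\nu(x),\qquad|\xi(t)-\xi|\lesssim K^{-1}(|\xi|+\nu(x)).
\end{equation}
Since $\HH$ is quadratic, $e^{-it\HH}\gamma_z$ is an explicit Gaussian \cite[Chapter 4]{Fol}. We use three facts about it.
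\begin{itemize}
\item Its modulus is $(\pi\sigma_t^2)^{-d/4}e^{-|y-x(t)|^2/2\sigma_t^2}$, where $\sigma_t^2=\cos^22\eta t+\eta^{-2}\sin^22\eta t$. Thus $1\le\sigma_t\le1+2|t|$.
\item The modulus of its Fourier transform is a Gaussian centred at $\xi(t)$, of width at most $1$.
\item For $|t|\le1$ it equals $e^{i\xi(t)\cdot y}g(y-x(t))$, with $g$ in a bounded subset of the Schwartz class.
\end{itemize}

Choose a real function $\chi(\sigma)=\int a(t)e^{-it\sigma}dt$, with $a\in C_c^\infty(-1/2,1/2)$, such that $1-\chi$ vanishes at $0$ to an order $M_1$ that is large in terms of $\varepsilon$. Put
$$T=\chi(\HH),\qquad \Pi=\1_{[-1,1]}(L\HH),$$
$$Y=\{z:|h(z)|\le K(|\xi|+\nu(x))\},\qquad Z=Z_j=Y\cap\{W(x)\ge-4n\}.$$
Since $\nu\ge K^2$, the inequality defining $Y$ forces $|\xi|\le2\nu(x)$ and $W(x)\le n$. Consequently
\begin{equation}\label{Z}
|W(x)|\le4n,\qquad|\xi|\lesssim\sqrt n,\qquad|h(z)|\lesssim K\sqrt n\qquad(z\in Z).
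\end{equation}
Let $B$ run over the cubes of a grid of side $\sqrt n$ in $\R^d$ that meet $A$. Put $Z_B=\{z\in Z:\operatorname{dist}(x,B)\le C_1\sqrt n\}$, where $C_1$ is a large constant.

\begin{lem}\label{loc}
For $2\le p<\infty$,
$$\Big\|\1_Au-\sum_B\1_{A\cap B}TV^*\1_{Z_B}Vu\Big\|_p\lesssim N^{-2}\|f\|_p .$$
\end{lem}

\begin{proof}
The function $(1-\chi(\sigma/L))\psi(\sigma)$ has $C^{M_0}$ norm $O(K^{-M_1})$. Lemma \ref{crude} therefore gives $\|u-Tu\|_p\lesssim N^CK^{-M_1}\|f\|_p\le N^{-2}\|f\|_p$. It remains to bound the operator
$$\mathcal Rf(y)=\int_{z\notin Z_B}T\gamma_z(y)\,Vu(z)\,dz\qquad(y\in A\cap B).$$
Writing $\1_{Z_B^c}=1-\1_{Z_B}$ and using Lemma \ref{crude}, we get
\begin{equation}\label{rough}
|\mathcal R(y,y')|\lesssim N^C(1+|y-y'|)^{-d-1}.
\end{equation}
We claim that also
\begin{equation}\label{small}
\|\mathcal R(y,\cdot)\|_2\lesssim\int_{z\notin Z_B}|T\gamma_z(y)|\,\|\Pi\gamma_z\|_2\,dz\lesssim N^{-M}.
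\end{equation}
The two bounds give $\sup_y\int|\mathcal R(y,y')|dy'\lesssim N^{-M}$. The other Schur integral is $O(N^C)$, so the lemma follows.

To prove \eqref{small}, note that $|T\gamma_z(y)|\lesssim\int_{-1}^1e^{-c|y-x(t)|^2}dt$. For fixed $\xi$ this has a bounded integral in $x$.

Suppose first that $z\notin Y$. Conjugation by the phase space translation by $z$ turns $\HH-h(z)$ into
$$-\Delta+\eta^2|y|^2-2i\xi\cdot\nabla+\nabla W(x)\cdot y .$$
Hence $\|(\HH-h(z))^M\gamma_z\|_2\lesssim(|\xi|+\nu(x))^M$. As $|h(z)|\ge2$, we obtain
$$\|\Pi\gamma_z\|_2\lesssim\Big(\frac{|\xi|+\nu(x)}{|h(z)|}\Big)^M .$$
The quotient is at most $K^{-1}$. It is also $O(|\xi|^{-1})$ when $|\xi|^2\ge8N$, because $W\ge-2N$. So $Y^c$ contributes $O(N^CK^{-M})$, which suffices since $M$ is arbitrary.

Suppose next that $z\in Y\setminus Z_B$, so that $|\xi|\lesssim N^{1/2}$. Then $|y-x(t)|\ge\sqrt n$ for $|t|\le1$. If $z\in Z$, this follows from \eqref{move} and the choice of $C_1$. If $W(x)<-4n$, then \eqref{slow} gives $W<-n$ on any ball of radius $O(\nu(x))$ about $x$. Such a ball misses $A$, and \eqref{move} again gives the claim. These $z$ contribute $O(N^Ce^{-cn})$.
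\end{proof}

There are $O(N)$ indices $j$, and $\Gamma\gtrsim N^{-1/2}$. Hence the error in Lemma \ref{loc} is harmless in Proposition \ref{shell}.

Let $\mathcal Q_\kappa$ be the grid of cubes of side $\kappa$ in phase space. The next lemma is the only place where long times are analysed.

\begin{lem}\label{cell}
For $2\le p<\infty$ and $\kappa\ge1$,
$$\Big(\sum_j\sum_{q\in\mathcal Q_\kappa}\|\1_{q\cap Z_j}Vu_j\|_{p,rc}^p\Big)^{1/p}\lesssim K^2\kappa^{ds}L^{ds-1/p}\|f\|_p .$$
\end{lem}

\begin{proof}
We interpolate between $p=2$ and $p=\infty$, separately for columns and rows.

\emph{The case $p=2$.} The projections $\Pi$ belonging to different $j$ have boundedly overlapping spectral windows. So it suffices to show
$$\|\1_ZV\Pi\|_{2\to2}^2\lesssim K^4/L .$$
This is trivial if $L\le K^4$. Otherwise $\eta=K^{-1}(E/\Lambda)^{1/2}$ and $E/\Lambda=(K\eta)^2\le K^{-6}$. For $z\in Z$ we then have $\eta^2|x|^2\ge\eta\Lambda/4$, that is, $\eta^2|x|\ge K^{-1}\sqrt n/2$.

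Take $\Psi\ge\1_{[-1,1]}$ with smooth Fourier transform supported in $[-1/2,1/2]$. Then
$$\|\1_ZV\Pi\|^2\le\|\1_ZV\Psi(L\HH)V^*\1_Z\|\lesssim\frac1L\int_{|t|\le L/2}\|\1_ZVe^{-it\HH}V^*\1_Z\|\,dt .$$
The times $|t|\le K^2$ contribute $O(K^2/L)$. For $K^2\le|t|\le L/2$ we have $|2\eta t|\le1$, so $|\eta x\sin2\eta t|\gtrsim K\sqrt n$. By \eqref{Z}, $|\xi(t)-\xi'|\gtrsim K\sqrt n$ for all $z,z'\in Z$. The position and frequency bounds for the packets give
$$|\langle e^{-it\HH}\gamma_z,\gamma_{z'}\rangle|\lesssim\exp\Big(-c|\xi(t)-\xi'|^2-c\frac{|x(t)-x'|^2}{(1+|t|)^2}\Big).$$
The flow preserves $dz$, so Schur's test bounds the integrand at these times by $N^{-M}$.

\emph{The case $p=\infty$.} Let $\|f\|_\infty\le1$. Since $\psi(L\HH)$ is an average of the operators $e^{itL\HH}$ against a Schwartz function of $t$, it suffices to prove
$$\|\1_qVe^{it\HH}f\|_{\infty,rc}\lesssim((1+|t|)\kappa)^{d/2}\qquad(t\in\R).$$
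For $z\in q$, the points $x(t)$ lie in a ball of radius $O((1+|t|)\kappa)$. Let $f_0$ be the restriction of $f$ to the double of this ball. Then $\|f_0\|_{\infty,rc}\lesssim((1+|t|)\kappa)^{d/2}$, and $\1_qVe^{it\HH}$ is a contraction on $L_2$. For the rest, the Gaussian bound gives $\|Ve^{it\HH}(f-f_0)(z)\|_\M\lesssim\sigma_t^{d/2}e^{-c\kappa^2}$ on $q$, and $|q|^{1/2}\approx\kappa^d$.
\end{proof}

\subsection{Proof of Proposition \ref{shell}(i)}
Write $T^2=\sum_\rho U_\rho$, where $\rho\le2$ is dyadic and
$$U_\rho=\int(a*a)(t)\,\beta(|t|/\rho)\,e^{-it\HH}dt .$$
Clearly $\|U_\rho\|_{2\to2}\lesssim\rho$. The following bounds are proved in the Appendix.

\begin{lem}\label{disp}
We have $|U_\rho(x,y)|\lesssim\rho^{1-d/2}$ for all $x,y$. If $E>E_0$ and $x,y\in A$, then also $|U_\rho(x,y)|\lesssim\rho^{(1-d)/2}n^{-1/2}$.
\end{lem}

Let $0<s\le1/(d+1)$. For $E>E_0$, in the notation of Lemma \ref{TT},
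$$[\1_AU_\rho\1_A]\lesssim\min\{\rho^{1-ds},\ \rho^{1-(d+1)s}n^{-s}\}.$$
Using the first bound for $\rho\le1/n$ and the second otherwise, we see that the sum over $\rho$ is $O(n^{-s}\log n)$. For $E=E_0$ the first bound alone gives $O(1)$, which is $O(K^7n^{-s})$. Lemma \ref{TT} therefore yields
$$\|\1_{A}TV^*\1_{Z_B}Vu\|_p\lesssim K^Cn^{-s/2}\|\1_{Z_B}Vu\|_{p,rc}.$$
This is trivially true for $p=2$ as well.

By \eqref{Z}, each $Z_B$ meets $O(1)$ cubes of $\mathcal Q_{\sqrt n}$, and each such cube meets $O(1)$ of the sets $Z_B$. Sum the $p$th powers over $B$ and $j$, and apply Lemma \ref{loc} and Lemma \ref{cell} with $\kappa=\sqrt n$. The resulting factor is $K^Cn^{-s/2}n^{ds/2}L^{ds-1/p}=K^C\Gamma$. \qed

\section{An $L_4$ estimate in the plane}

In this section $d=2$ and $E>E_0$. The letter $\kappa$ runs over the numbers $2^iK\lesssim\sqrt n$, $i\ge0$.

\begin{prop}\label{KN}
If $G$ is an $L_4(\M)$-valued function supported in $Z_B$, then
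$$\|\1_BTV^*G\|_4^4\lesssim K^C\,\mathfrak S,\qquad\text{where}\quad\mathfrak S=\sum_\kappa\kappa^{-2}\sum_{q\in\mathcal Q_\kappa}\|\1_qG\|_{4,rc}^4 .$$
\end{prop}

\begin{proof}[Proof of Proposition \ref{shell}(ii)]
Apply Proposition \ref{KN} to $G=\1_{Z_B}Vu_j$, and sum over $B$ and $j$. Each $q$ meets $O(1)$ of the sets $Z_B$. By Lemma \ref{cell}, each of the $O(\log N)$ values of $\kappa$ contributes $O(K^C\kappa^{-2}\cdot\kappa^2L\|f\|_4^4)$. Lemma \ref{loc} completes the proof.
\end{proof}

By \eqref{slow}, within distance $O(\sqrt n)$ of $B$ we have
\begin{equation}\label{flat}
n/3\le-W\le2n,\qquad|\nabla W|\lesssim K^{-1}\sqrt n .
\end{equation}
Let $b\geq0$ be a bump function adapted to $2B$ and equal to $1$ on $B$. Take a smooth even Littlewood--Paley decomposition
$$I=\Delta_0+\sum_{K<\kappa\le\sqrt n/8}\Delta_\kappa+\Delta_\infty ,$$
whose symbols are supported in $|\zeta|\le2K$, in $\kappa/2\le|\zeta|\le2\kappa$, and in $|\zeta|\ge\sqrt n/16$ respectively. Let $\mathcal K$ be the kernel of $T^2$. The next lemma is proved in the Appendix.

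\begin{lem}\label{HS}
Let $\mathcal J$ be the operator with kernel $b(x)|\mathcal K(x,y)|^2b(y)$. Then $\|\mathcal J\Delta_\kappa\|_{2\to2}\lesssim(\kappa\sqrt n)^{-1}$ for $K<\kappa\le\sqrt n/8$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{KN}]
After splitting $G$ into $O(1)$ pieces, we may assume that the frequencies $\xi$ in its support lie in a set of diameter $\sqrt n/100$. Below, $z$ and $z'$ belong to this support and $|t|,|t'|\le1$. By \eqref{move}, \eqref{Z} and \eqref{flat},
\begin{equation}\label{dir}
\sqrt n/2\le|\xi(t)|\le2\sqrt n,\qquad|\xi(t)-\xi'(t')|\le\sqrt n/50 .
\end{equation}
Put $D=D(z,z')=\min_{t,t'}|z(t)-z'(t')|$, so that $D\lesssim\sqrt n$.

Let $\mu$ denote either $G^*G$ or $GG^*$, and let $\mu_q=\int_q\mu$. If $z\in q\in\mathcal Q_\kappa$ and $D\lesssim\kappa$, then $z'$ is within $O(\kappa)$ of a curve of length $O(\sqrt n)$ that depends only on $q$. So $z'$ lies in one of $O(\sqrt n/\kappa)$ cubes $q'$. Since $2\tau(\mu_q\mu_{q'})\le\|\mu_q\|_2^2+\|\mu_{q'}\|_2^2$, we obtain
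\begin{equation}\label{pairs}
\iint_{D\lesssim\kappa}\tau(\mu(z)\mu(z'))\,dzdz'\lesssim\frac{\sqrt n}\kappa\sum_{q\in\mathcal Q_\kappa}\|\mu_q\|_2^2\le\kappa\sqrt n\,\mathfrak S .
\end{equation}
In particular $\|\int\mu\|_2^2\lesssim n\mathfrak S$, so errors of size $N^{-M}\|\int\mu\|_2^2$ are acceptable.

Let $F=TV^*G$ and $P=bF^*F\ge0$. Then $\|\1_BF\|_4^4\le\|P\|_2^2$. We estimate the $O(\log N)$ Littlewood--Paley pieces of $P$ separately.

\medskip\noindent\emph{Step 1. High frequencies.} We have $P=\mathcal A\Phi$, where $\Phi(z,z')=G(z)^*G(z')$ and $\mathcal A$ is the scalar operator
$$\mathcal A\Phi(y)=b(y)\iint\overline{T\gamma_z(y)}\,T\gamma_{z'}(y)\,\Phi(z,z')\,dzdz' .$$
Note that $\|\Phi(z,z')\|_2^2=\tau(\mu(z)\mu(z'))$ with $\mu=GG^*$. Since $V^*V=I$, we have $\mathcal A\mathcal A^*=\mathcal J$. Lemma \ref{HS} thus gives $\|\Delta_\kappa\mathcal A\|_{2\to2}^2\lesssim(\kappa\sqrt n)^{-1}$, and the same bound holds for $L_2(\M)$-valued functions.

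The Fourier transform of $b\,\overline{T\gamma_z}\,T\gamma_{z'}$ at $\zeta$ is bounded by a constant times
$$\iint\big(1+|x(t)-x'(t')|+|\zeta+\xi(t)-\xi'(t')|\big)^{-M}dtdt' .$$
Hence $\Delta_\kappa(b\,\overline{T\gamma_z}\,T\gamma_{z'})$ is $O(N^{-M})$ in $L_2$ when $D>10\kappa$. By \eqref{dir}, the same is true for $\Delta_\infty$ and all pairs $z,z'$. The set $Z_B$ has measure $O(N^C)$, so these terms give acceptable errors. By \eqref{pairs},
$$\|\Delta_\kappa\mathcal A(\1_{D\le10\kappa}\Phi)\|_2^2\lesssim\frac1{\kappa\sqrt n}\iint_{D\le10\kappa}\tau(\mu(z)\mu(z'))\,dzdz'\lesssim\mathfrak S .$$
Thus $\|\Delta_\kappa P\|_2^2+\|\Delta_\infty P\|_2^2\lesssim\mathfrak S$.

\medskip\noindent\emph{Step 2. Low frequencies.} Now let $\mu=G^*G$. The kernel of $\Delta_0$ is real and is $O(K^2(1+|y|)^{-3})$. Since $P\ge0$,
$$\|\Delta_0P\|_2^2\lesssim K^4\sum_Q\Big\|\int_QP\Big\|_2^2 ,$$
where $Q$ runs over the unit lattice squares that meet $2B$. Let $y_Q$ be the centre of $Q$.

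By \eqref{CS}, $\int_QP\lesssim\int_{-1}^1\int_Q|e^{-it\HH}V^*G|^2\,dy\,dt$. For each $t$, split $G$ according to whether $|x(t)-y_Q|\le K$. We use the $L_2$ contractivity of $e^{-it\HH}V^*$ on the first part and Gaussian decay on the second. This gives the operator inequality
$$\int_QP\lesssim\int_{-1}^1\int_{|x(t)-y_Q|\le K}\mu(z)\,dz\,dt+N^{-M}\int\mu .$$
Square, take the trace and sum over $Q$. Up to an acceptable error,
\begin{equation}\label{low}
\|\Delta_0P\|_2^2\lesssim K^6\iint|\Omega(z,z')|\,\tau(\mu(z)\mu(z'))\,dzdz',
\end{equation}
where $\Omega(z,z')=\{(t,t')\in[-1,1]^2:|x(t)-x'(t')|\le2K\}$. We claim that
\begin{equation}\label{cross}
|\Omega(z,z')|\lesssim\frac{K^3}{\sqrt n\,(K+D)} .
\end{equation}
Granting this, a dyadic decomposition in $K+D$, together with \eqref{pairs} and \eqref{low}, gives $\|\Delta_0P\|_2^2\lesssim K^C\mathfrak S$, as required.

By \eqref{dir}, $x'(t')$ moves with speed $\approx\sqrt n$ in an almost constant direction. So $|\Omega|\lesssim K/\sqrt n$, which proves \eqref{cross} when $D\le K^2$.

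Let $D>K^2$ and $(t,t')\in\Omega$. Then $|\xi(t)-\xi'(t')|\ge D/2$. Conservation of $h$, \eqref{Z} and \eqref{flat} give $\big||\xi(t)|^2-|\xi'(t')|^2\big|\lesssim K\sqrt n$, so the lengths of the two vectors differ by $O(K)$. The vectors are therefore separated by an angle $\gtrsim D/\sqrt n$, and this angle is small by \eqref{dir}. Hence the map $(t,t')\mapsto x(t)-x'(t')$ has Jacobian
$$4|\xi(t)\wedge\xi'(t')|\gtrsim\sqrt n\,D\qquad\text{on }\Omega .$$
Each point has at most four preimages with nonzero Jacobian. Indeed, in the unknowns $\cos2\eta t$, $\sin2\eta t$, $\cos2\eta t'$, $\sin2\eta t'$, these are nondegenerate solutions of two linear and two quadratic equations, and B\'ezout's theorem applies. The image of $\Omega$ lies in a disc of radius $2K$, so the area formula gives $|\Omega|\lesssim K^2/(\sqrt nD)$. This proves \eqref{cross}.
\end{proof}

\section*{Appendix. Proof of Lemmas \ref{crude}, \ref{disp} and \ref{HS}}

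We use Mehler's formula
$$e^{-zH}(x,y)=(2\pi\sinh2z)^{-d/2}\exp\big(-\tfrac14|x-y|^2\coth z-\tfrac14|x+y|^2\tanh z\big).$$

\begin{proof}[Proof of Lemma \ref{crude}]
Write $m(\sigma)=\int g(t)e^{-(1+it)\sigma}dt$, where $g$ is obtained from $m(\sigma)e^\sigma$ by Fourier inversion. Then $|g(t)|\lesssim\|m\|_{C^{M_0}}(1+|t|)^{-M_0}$. For $z=(1+it)/\Lambda$ we have
$$|\sinh2z|\ge2/\Lambda,\qquad\operatorname{Re}\tanh z\ge0,\qquad\operatorname{Re}\coth z\gtrsim\Lambda/(1+t^2).$$
Hence $|e^{-zH}(x,y)|\lesssim(1+|t|)^{d+1}\varrho_\Lambda(x-y)$. Integrate in $t$, with $M_0=d+3$.
\end{proof}

For the other two lemmas put $\delta=|x-y|$, $\bar x=(x+y)/2$ and $\omega=-W(\bar x)$. For $0<|t|\le1$, Mehler's formula in the rescaled variables reads
$$e^{-it\HH}(x,y)=c_\pm\Big(\frac\eta{|\sin2\eta t|}\Big)^{d/2}e^{i\mathcal P(t)},$$
where $|c_\pm|=(2\pi)^{-d/2}$, the constant depends only on the sign of $t$, and
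$$\mathcal P(t)=\omega t+\frac{\delta^2\eta\cot\eta t}4-|\nabla W(\bar x)|^2\,\frac{\tan\eta t-\eta t}{4\eta^3}.$$

\begin{proof}[Proof of Lemma \ref{disp}]
The first bound is immediate. If $E>E_0$ and $x,y\in A$, then $\omega\ge n/2$ by convexity of $W$, and $|\nabla W(\bar x)|^2\le4\eta^3\lambda_j\lesssim K^{-2}n$. Thus
$$\mathcal P'=\omega-\frac{\delta^2\eta^2}{4\sin^2\eta t}+O(K^{-2}n),\qquad\mathcal P''=\frac{\delta^2\eta^3\cos\eta t}{2\sin^3\eta t}+O(K^{-2}n).$$
Also $\mathcal P'$ is concave on each side of $0$, so it has a bounded number of intervals of monotonicity.

Let $|t|\approx\rho$, and let $c$ be a small constant. If $\delta^2\le cn\rho^2$, then $\mathcal P'\ge n/4$, and van der Corput's lemma bounds $|U_\rho(x,y)|$ by a constant times $\rho^{-d/2}\min(\rho,1/n)\le\rho^{-d/2}(\rho/n)^{1/2}$. Otherwise $|\mathcal P''|\gtrsim n/\rho$, and the second derivative test gives the same bound.
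\end{proof}

\begin{proof}[Proof of Lemma \ref{HS}]
Here $d=2$, $\delta\lesssim\sqrt n$, and \eqref{flat} holds at $\bar x$. Put $r=\delta\sqrt n$.

We always have $U_\rho(x,y)=O(1)$. Unless $\rho\approx\delta/\sqrt n$, we have $|\mathcal P'|\approx n+\delta^2/\rho^2$ and $|\mathcal P^{(k+1)}|\lesssim\rho^{-k}|\mathcal P'|$ for $|t|\approx\rho$. Integration by parts then gives
$$|U_\rho(x,y)|\lesssim(1+n\rho+\delta^2/\rho)^{-M}.$$
So $|\mathcal K|\lesssim\log(2/r)$ for $r\le1$. For $r\ge1$ these nonstationary terms sum to $O(r^{-M})$.

Now let $\delta\approx\delta_0\ge n^{-1/2}$, with $\delta_0$ dyadic, and consider the $O(1)$ terms with $\rho\approx\delta_0/\sqrt n$. Substitute $t=\delta_0v/\sqrt n$, and measure $x$ and $y$ in units of $\delta_0$. By \eqref{flat},
$$\mathcal P=\delta_0\sqrt n\,\Big(\frac{\omega_0}{n}\,v+\frac{(\delta/\delta_0)^2}{4v}+O(K^{-1})\Big),$$
where $\omega_0\in[n/3,2n]$ is minus the value of $W$ at the centre of $B$. The error is $O(K^{-1})$ together with all its derivatives in the new variables.

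The phase is odd in $v$ and has one nondegenerate critical point on each half-line. Stationary phase with parameters gives
$$\mathcal K=(\delta_0\sqrt n)^{-1/2}\big(e^{i\Theta}a_++e^{-i\Theta}a_-\big)+O(r^{-M}),$$
with
$$|\partial^ka_\pm|\lesssim\delta_0^{-|k|},\qquad|\partial^k\Theta|\lesssim\sqrt n\,\delta_0^{1-|k|},\qquad|\nabla_y\Theta|\ge\sqrt n/2 .$$
In particular $|\mathcal K|^2\lesssim r^{-1}$ for all $r>0$.

Decompose the kernel of $\mathcal J$ smoothly and dyadically in $\delta$. The part where $\delta\lesssim1/\kappa$ has norm $O((\kappa\sqrt n)^{-1})$ by Schur's test. The terms containing the remainder $O(r^{-M})$ have total norm $O(1/n)$, which is smaller.

What is left at a scale $\delta_0\ge1/\kappa$ is a sum of three kernels
$$J(x,y)=(\delta_0\sqrt n)^{-1}e^{i\ell\Theta}c_\ell(x,y),\qquad\ell\in\{0,\pm2\},$$
where $c_\ell$ is supported in $\delta\approx\delta_0$ and $|\partial^kc_\ell|\lesssim\delta_0^{-|k|}$. On the support of the symbol of $\Delta_\kappa$ we have $\kappa/2\le|\zeta|\le\sqrt n/4$. Hence $|\ell\nabla_y\Theta+\zeta|\gtrsim\kappa$ for $\ell=0$, and $|\ell\nabla_y\Theta+\zeta|\gtrsim\sqrt n$ for $\ell=\pm2$. Integration by parts in $y$ gives
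$$\Big|\partial_\zeta^k\int J(x,y)e^{i(y-x)\cdot\zeta}dy\Big|\lesssim\delta_0^{1+|k|}n^{-1/2}(\delta_0\kappa)^{-M}.$$
Integrating in $\zeta$, we find that the kernel of $J\Delta_\kappa$ is bounded by a constant times
$$\kappa^2\delta_0n^{-1/2}(\delta_0\kappa)^{-M}(1+|x-y|/\delta_0)^{-3}.$$
By Schur's test its norm is $O(\delta_0n^{-1/2}(\delta_0\kappa)^{2-M})$. The sum over dyadic $\delta_0\ge1/\kappa$ is $O((\kappa\sqrt n)^{-1})$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AW} R. Askey, S. Wainger, Mean convergence of expansions in Laguerre and Hermite series, Amer. J. Math. 87 (1965).
\bibitem{BS} M. Blair, C. Sogge, Refined and microlocal Kakeya--Nikodym bounds for eigenfunctions in two dimensions, Anal. PDE 8 (2015).
\bibitem{CDHLY} P. Chen, X. T. Duong, D. He, S. Lee, L. Yan, Almost everywhere convergence of Bochner--Riesz means for the Hermite operators, Adv. Math. 392 (2021).
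\bibitem{CLSY} P. Chen, S. Lee, A. Sikora, L. Yan, Bounds on the maximal Bochner--Riesz means for elliptic operators, Trans. Amer. Math. Soc. 373 (2020).
\bibitem{CXY} Z. Chen, Q. Xu, Z. Yin, Harmonic analysis on quantum tori, Comm. Math. Phys. 322 (2013).
\bibitem{Cor} A. C\'ordoba, The Kakeya maximal function and the spherical summation multipliers, Amer. J. Math. 99 (1977).
\bibitem{Fef} C. Fefferman, A note on spherical summation multipliers, Israel J. Math. 15 (1973).
\bibitem{Fol} G. Folland, Harmonic Analysis in Phase Space, Princeton Univ. Press, 1989.
\bibitem{HLW} G. Hong, X. Lai, L. Wang, Fourier restriction estimates on quantum Euclidean spaces, Adv. Math. 430 (2023).
\bibitem{JLR} E. Jeong, S. Lee, J. Ryu, Bounds on the Hermite spectral projection operator, J. Funct. Anal. 286 (2024).
\bibitem{JMX} M. Junge, C. Le Merdy, Q. Xu, $H^\infty$ functional calculus and square functions on noncommutative $L^p$-spaces, Ast\'erisque 305 (2006).
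\bibitem{Kar} G. Karadzhov, Riesz summability of multiple Hermite series in $L^p$ spaces, C. R. Acad. Bulgare Sci. 47 (1994).
\bibitem{KST} C. Kenig, R. Stanton, P. Tomas, Divergence of eigenfunction expansions, J. Funct. Anal. 46 (1982).
\bibitem{KT} H. Koch, D. Tataru, $L^p$ eigenfunction bounds for the Hermite operator, Duke Math. J. 128 (2005).
\bibitem{Lai} X. Lai, Sharp estimates of noncommutative Bochner--Riesz means on two-dimensional quantum tori, Comm. Math. Phys. 390 (2022).
\bibitem{LL} X. Lai, S. Liu, Two-dimensional local smoothing in noncommutative spaces and its applications, arXiv:2611.30520.
\bibitem{Lee} S. Lee, Improved bounds for Bochner--Riesz and maximal Bochner--Riesz operators, Duke Math. J. 122 (2004).
\bibitem{LR} S. Lee, J. Ryu, Bochner--Riesz means for the Hermite and special Hermite expansions, Adv. Math. 400 (2022); arXiv:2104.09826.
\bibitem{M} T. Mei, Operator valued Hardy spaces, Mem. Amer. Math. Soc. 188 (2007).
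\bibitem{Pis} G. Pisier, The operator Hilbert space $OH$, complex interpolation and tensor norms, Mem. Amer. Math. Soc. 122 (1996).
\bibitem{T1} S. Thangavelu, Summability of Hermite expansions I, II, Trans. Amer. Math. Soc. 314 (1989).
\bibitem{T2} S. Thangavelu, Hermite and special Hermite expansions revisited, Duke Math. J. 94 (1998).
\bibitem{Xu} B. Xu, Noncommutative analysis of Hermite expansions, arXiv:2205.02284.
\end{thebibliography}
\end{document}
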